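\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qst*}{Question}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Powers of integral matrices and mapping tori of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi\in GL(d,\Z)$ have infinite order. We show that $\Z^d\rtimes_{\varphi^n}\Z$ needs at least three generators, so that $\varphi^n$ is not conjugate to a companion matrix, as soon as $n\ge Cd^4(\log d)^c$. Levitt and Metaftsis proved this for $n$ large, and Amoroso and Zannier for $n\ge Cd^6(\log d)^6$. Outside of finitely many conjugacy classes in each dimension, $n\ge 2d(d-1)$ is enough.
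\end{abstract}

\section{Introduction}

By the rank of a group we mean the least number of elements which generate it. This paper is about the rank of the mapping tori
$$G_n=\Z^d\rtimes_{\varphi^n}\Z,$$
where $d\ge2$ and $\varphi\in GL(d,\Z)$ has infinite order.

Levitt and Metaftsis \cite{LM} observed that $G_n$ has rank 2 exactly when $\varphi^n$ is conjugate in $GL(d,\Z)$ to a companion matrix. Using the Skolem-Mahler-Lech theorem, they proved that the rank is at least 3 for all $n$ beyond some $n_0$, and that the least index of a 2-generated subgroup of $G_n$ tends to infinity. Amoroso and Zannier \cite{AZ} then showed that $n_0=Cd^6(\log d)^6$ works for every $\varphi$. We know of no better bound in the literature.

\begin{qst*}
How does the best value of $n_0$ grow with $d$?
\end{qst*}

Our main result lowers the exponent from 6 to 4.

\begin{thm}\label{main}
There are effectively computable absolute constants $C,c$ with the following property. If $\varphi\in GL(d,\Z)$ has infinite order and
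$$n\ge Cd^4(\log d)^c,$$
then $G_n$ has rank at least $3$. Moreover, let $\rho$ be the spectral radius of $\varphi$. For such $n$, every 2-generated subgroup of $G_n$ has index at least $\rho^{n/4}$ if $\rho>1$, and at least $n$ if $\rho=1$.
\end{thm}

In terms of matrices:

\begin{cor}
If $M\in GL(d,\Z)$ has infinite order and $M^n$ is conjugate in $GL(d,\Z)$ to a companion matrix, then $n<Cd^4(\log d)^c$.
\end{cor}

One may go down to the exponent 2 by allowing exceptions, which we cannot determine effectively.

\begin{thm}\label{most}
Fix $d\ge2$. Apart from finitely many conjugacy classes, every $\varphi\in GL(d,\Z)$ of infinite order is such that $G_n$ has rank at least $3$ for all $n\ge2d(d-1)$.
\end{thm}

Let us explain where the exponents come from. Consider a ratio of two conjugate eigenvalues of $\varphi$, of degree $D\le d^2$ and height $h>0$. Let $\mu_n$ be the group of $n$-th roots of unity. One has to show that the mean of $-\log\dist(x,\mu_n)$, over the conjugates $x$ of this ratio, is well below $nh$. Up to logarithmic factors, linear forms in logarithms bound each term by $D^3h$. This suffices when $n$ is larger than $d^6$.

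We prove that the terms cannot all be that large. We group the conjugates which are close to $\mu_n$ into points of $(\C^*)^2$ or $(\C^*)^3$, and construct a polynomial with small integral coefficients vanishing at these points, as in the work of Dobrowolski \cite{Do} and Amoroso-David \cite{AD} on Lehmer's problem. This polynomial must also vanish at the nearby torsion points, hence at all their Galois conjugates. We then use the known bounds for torsion points on a hypersurface \cite{BS,AV,Mz}. It is essential that three ratios with a common denominator generate a field of degree at most $d^4$, rather than $d^6$. Similar means are estimated by Dimitrov and Habegger \cite{DH} when no conjugate lies on the unit circle, a hypothesis which fails for a ratio $\bar\alpha/\alpha$.

Theorem \ref{main} does not settle the question above. The example in Section \ref{sexc} shows that $n_0$ must exceed $d$, and that $2d(d-1)$ cannot be replaced by $d-1$ in Theorem \ref{most}. Is there a linear bound in either theorem? We can neither prove nor disprove this. Note that the estimate from linear forms in logarithms allows a single conjugate to contribute $D^2h$ to the mean, so 4 is the limit of our method.

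\section{Generalities}

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\varphi$, with multiplicity. They are algebraic units. We set
$$s_n(x,y)=x^{n-1}+x^{n-2}y+\dots+y^{n-1},\qquad
\delta_n=\prod_{i<j}|s_n(\lambda_i,\lambda_j)|.$$
The number $\delta_n$ is an integer. The following lemma is essentially in \cite{LM}.

\begin{lem}\label{index}
If $H\subset G_n$ is a 2-generated subgroup of finite index, then $\delta_n\ne0$ and the index is at least $\delta_n$.
\end{lem}

\begin{proof}
After Nielsen operations, one of the two generators of $H$ is some $v\in\Z^d$. Then $H\cap\Z^d$ is contained in the subgroup $J$ generated by the $\varphi^n$-orbit of $v$. By the Cayley-Hamilton theorem, the index of $J$ in $\Z^d$ is
$$|\det(v,\varphi^nv,\dots,\varphi^{(d-1)n}v)|
=\delta_n\,|\det(v,\varphi v,\dots,\varphi^{d-1}v)|.$$
This identity holds for diagonalizable complex matrices by Vandermonde's formula, hence for all matrices by density.
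\end{proof}

We denote by $h(x)$ the absolute logarithmic Weil height of an algebraic number $x\in\C^*$. If $x$ is a unit, this is the mean of $\log^+|x'|=\max(0,\log|x'|)$ over the conjugates $x'$ of $x$. For $z\in(\C^*)^k$ and $u\in\Z^k$, we write $z^u=\prod z_i^{u_i}$ and $|u|=\sum|u_i|$. A \emph{torsion coset} is a translate of a subtorus of $(\C^*)^k$ by a point of finite order. Degrees of subvarieties are computed in $\PP^k$.

We shall use four known results. In each of them $c$ is an effectively computable absolute constant.

\begin{thm}[\cite{Do} for $k=1$; \cite{AD}]\label{lehmer}
If $k\le3$ and $x_1,\dots,x_k$ are multiplicatively independent elements of a number field of degree $D$, then $Dh(x_1)\cdots h(x_k)\ge c^{-1}(\log3D)^{-c}$.
\end{thm}

\begin{thm}[Siegel's lemma, {\cite[Theorem 2.9.19]{BG}}]\label{siegel}
Consider $m$ homogeneous linear equations in $N\ge2mD$ unknowns over a number field of degree $D$. Suppose that the coefficients of each equation define a projective point of logarithmic Weil height at most $A$. Then there is a non-zero solution $(a_i)\in\Z^N$ with
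$$\log\max|a_i|\le\frac{2mD}N\Bigl(A+\frac12\log N\Bigr).$$
\end{thm}

\begin{thm}[Mart\'inez \cite{Mz}]\label{torsion}
Let $Q\ne0$ be a polynomial of degree at most $\Delta$ in $k\le3$ variables. The Zariski closure in $(\C^*)^k$ of the set of torsion points where $Q$ vanishes is a finite union of torsion cosets. Its components of dimension $j$ have total degree at most $c\Delta^{k-j}$.
\end{thm}

\begin{thm}\label{baker}
Let $y\ne0$ be algebraic of degree at most $D$, and not a root of unity. If $\omega^m=1$, then
$$-\log|y-\omega|\le cD^2\bigl(Dh(y)+1\bigr)(\log3mD)^2.$$
\end{thm}

The last statement is the homogeneous rational case of \cite[Theorem 9.1]{Wa}, applied with $E=e$ to the two $\Q$-linearly independent logarithms $2i\pi$ and $\log y$.

\section{Powers}\label{spow}

If $\rho=1$, the eigenvalues of $\varphi$ are roots of unity by Kronecker's theorem. One of them is multiple, since $\varphi$ has infinite order. As $s_n(\lambda,\lambda)=n\lambda^{n-1}$, the integer $\delta_n$ is divisible by $n$, and Theorem \ref{main} follows from Lemma \ref{index}.

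We assume $\rho>1$ until the end of Section \ref{sstar}. Let $\alpha$ be an eigenvalue of modulus $\rho$, and let $\alpha_1,\dots,\alpha_r$ be its conjugates, so $2\le r\le d$. The Galois group acts on the ordered pairs $(i,j)$ with $i\ne j$. Choose an orbit $O$ for which $h=h(\alpha_j/\alpha_i)$ is maximal, and let
$$\Gamma=\{\alpha_j/\alpha_i\mid(i,j)\in O\},\qquad D=|\Gamma|\le|O|\le d^2.$$
Thus $\Gamma$ is a full set of conjugate units, and all fibres of the map $O\to\Gamma$ have the same size. From $\prod_{j\ne i}\alpha_j/\alpha_i=\pm\alpha_i^{-r}$ we get $h\ge h(\alpha)>0$.

We assume that
\begin{equation}\label{large}
n\ge16\qquad\text{and}\qquad n\ge d^4(\log n)^{c_0},
\end{equation}
where $c_0$ is a sufficiently large absolute constant. In particular, $n$ is as large as we wish. We write $A\lesssim B$ if $A\le(\log n)^cB$ for some effectively computable absolute constant $c$ \emph{which does not depend on $c_0$}. For instance, Theorem \ref{lehmer} applied to $\alpha$ gives
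\begin{equation}\label{dh}
dh\gtrsim1.
\end{equation}

Theorem \ref{main} rests on the following estimate.

\begin{prop}\label{key}
If \eqref{large} holds and $\delta_n\ne0$, then
$$\frac1D\sum_{x\in\Gamma}\log^+\frac1{\dist(x,\mu_n)}\le\frac{nh}3.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming the proposition]
Condition \eqref{large} holds when $n\ge Cd^4(\log d)^{c_0}$ with $C$ large. By Lemma \ref{index}, it is enough to show that $\delta_n\ne0$ implies $\delta_n\ge\rho^{n/4}$.

Let $x\in\Gamma$. If $|x^n-1|\le1/2$, the principal $n$-th root of $x^n$ is within $|x^n-1|$ of $1$, so $\dist(x,\mu_n)\le|x^n-1|$. Otherwise $\max(1,|x|^n)\le3|x^n-1|$. In both cases
$$\log|x^n-1|\ge n\log^+|x|-\log^+\frac1{\dist(x,\mu_n)}-\log3.$$
We also have $\log|x-1|\le\log^+|x|+\log2$.

The product $P=\prod_{(i,j)\in O}s_n(\alpha_i,\alpha_j)$ is a rational integer dividing $\delta_n^2$. Since $\prod_{(i,j)\in O}\alpha_i=\pm1$, we get
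$$\frac{\log|P|}{|O|}=\frac1D\sum_{x\in\Gamma}\log\Bigl|\frac{x^n-1}{x-1}\Bigr|
\ge nh-\frac{nh}3-h-\log6\ge\frac{nh}2,$$
the last inequality holding by \eqref{large} and \eqref{dh}. Finally $|O|h\ge rh(\alpha)\ge\log\rho$, so $\delta_n^2\ge\rho^{n/2}$.
\end{proof}

The proposition is proved in the next two sections.

\section{Torsion points}

In this section we fix a real number $t\ge nh/4$, and we set $\Lambda=1+n/t$. By \eqref{large} and \eqref{dh},
\begin{equation}\label{tlarge}
t\ge d^3(\log n)^2,\qquad t\ge4D^2h,\qquad\Lambda\lesssim d.
\end{equation}

Call $x\in\Gamma$ \emph{close} if it is within $e^{-t}$ of an element of $\mu_n$. This element is unique, and we denote it by $\xi(x)$. A point $z\in\Gamma^k$ is close if all its coordinates are, and $\xi(z)\in\mu_n^k$ is then defined coordinatewise. By Mahler's inequality \cite{Ma}, distinct elements of $\Gamma$ are at distance at least $D^{-D}e^{-D^2h}$, and this exceeds $2e^{-t}$. Therefore \emph{the map $\xi$ is injective}.

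A \emph{free orbit} is a Galois orbit $Z\subset\Gamma^k$, with $1\le k\le3$, whose points have multiplicatively independent coordinates. For instance, $\Gamma$ is a free orbit. Since $|Z|$ is the degree of $\Q(z)$ for $z\in Z$, Theorem \ref{lehmer} gives
\begin{equation}\label{Zh}
|Z|h^k\gtrsim1.
\end{equation}
Our aim is to bound the proportion $q(Z)$ of points of $Z$ which are close.

We start with Liouville's inequality. For $u\in\Z^k\setminus\{0\}$, let $q_u$ be the proportion of points $z\in Z$ which are close and satisfy $\xi(z)^u=1$. Call $u$ \emph{exceptional} if $q_ut>2|u|h$.

\begin{lem}\label{liou}
Let $Z$ be a free orbit.
\begin{enumerate}
\item One has $q_ut\le|u|h+\log(4|u|)$ for all $u\ne0$.
\item If $u$ is exceptional, then $|u|\lesssim d$ and $q_u\lesssim|Z|/t^2$.
\item If $|Z|\le d^3$, no $u$ is exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, we may assume $t>\log(4|u|)$. The points counted by $q_u$ then satisfy $|z^u-1|\le2|u|e^{-t}$, and all points satisfy $|z^u-1|\le2\max(1,|z^u|)$. As $\prod_{z\in Z}(z^u-1)$ is a non-zero integer, we get $0\le\log(2|u|)-q_ut+h(z^u)$. Now use $h(z^u)\le|u|h$.

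If $u$ is exceptional, then $|u|h<\log(4|u|)$. This forces $|u|<n$, because $nh>\log4n$. Hence $|u|h<\log4n$ and $q_ut<2\log4n$. Since $q_u\ge1/|Z|$, we also have $t<2|Z|\log4n$. Assertions 2 and 3 follow, using \eqref{dh} and \eqref{tlarge}.
\end{proof}

We call the union of the Galois conjugates of a torsion coset a \emph{cyclotomic variety}. Given $Z$, the \emph{density} of a Galois orbit $\Omega\subset\mu_n^k$ is the proportion of its points which are of the form $\xi(z)$ with $z\in Z$ close. A non-zero density is at least $1/n$.

\begin{lem}\label{cyclo}
\begin{enumerate}
\item A cyclotomic hypersurface $W$ which meets $\mu_n^k$ satisfies an equation $x^u=1$ with $0<|u|\lesssim\deg W$.
\item All densities are $\lesssim Dh/t$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\le n$, the number of primitive $m$-th roots of unity is $\gtrsim m$.

The components of $W$ have equations $x^v=\omega$, where $v$ is a fixed primitive vector and $\omega$ runs over the primitive $m$-th roots of unity, for some $m$ dividing $n$. Each has degree at least $|v|/2$, so we may take $u=mv$.

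The first coordinate maps an orbit $\Omega$ onto the set of primitive $m$-th roots of unity for some $m$, with fibres of equal size. By Lemma \ref{liou} applied to $\Gamma$, at most $2Dmh/t$ of these roots are of the form $\xi(x)$. This proves 2.
\end{proof}

We now construct the auxiliary polynomial.

\begin{lem}\label{aux}
Let $Z\subset\Gamma^k$ be a free orbit, with $k=2$ or $3$. Let $L\le n$ be a positive integer, let $\theta\in[1/n,1]$, and set $\sigma=\theta t$. There is a non-zero $Q\in\Z[x_1,\dots,x_k]$ with
$$\deg Q\lesssim\Bigl(1+\frac1\sigma\Bigr)\Bigl(\frac{L^2|Z|h}\sigma\Bigr)^{1/(k-1)}+\bigl(L|Z|\bigr)^{1/k}$$
which has the following property. It vanishes on every Galois orbit $\Omega\subset\mu_n^k$ in which the points $\xi(z)^l$, with $z\in Z$ close and $1\le l\le L$, make up a proportion at least $\theta$.
\end{lem}

\begin{proof}
Let $T=\lceil(\log n)^2/\sigma\rceil$, and let $R$ be the least positive integer such that
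$$R^{k-1}\ge60\,T^{k-1}L^2|Z|h/\sigma\qquad\text{and}\qquad R^k\ge2LT^{k+1}|Z|.$$
Since $\sigma\ge h/4\ge1/n$ and $|Z|\le n^2$, we have $\log R=O(\log n)$.

The number $R$ satisfies the bound announced for $\deg Q$. Indeed $T\lesssim1+1/\sigma$, so this is clear if $\sigma\ge1$. If $\sigma<1$, put $B=L|Z|/\sigma$. Then $Bh^k\gtrsim1$ by \eqref{Zh}, so $(LT|Z|)^{1/k}\lesssim B^{1/k}\lesssim(Bh)^{1/(k-1)}$, and the bound holds again.

We look for $Q=\sum a_ux^u$, with $u\in\{0,\dots,R-1\}^k$, such that
\begin{equation}\label{van}
\sum_ua_u\,u^\tau z^{lu}=0\qquad(z\in Z,\quad1\le l\le L,\quad\tau\in\N^k,\ |\tau|<T).
\end{equation}
As the $a_u$ are to be integers, it suffices to impose this for one point $z$. We then have at most $LT^k$ equations over a field of degree $|Z|$, each of height at most $3LRh+(T-1)\log R$. Write $\|Q\|=\sum|a_u|$. Theorem \ref{siegel} provides a solution $Q\ne0$ with
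\begin{align*}
\log\|Q\|&\le\frac{2LT^k|Z|}{R^k}\bigl(3LRh+2T\log R\bigr)+3\log R\\
&\le\frac{T\sigma}{10}+5\log R\le\frac{T\sigma}4,
\end{align*}
where we used $T\sigma\ge(\log n)^2$.

Let $z\in Z$ be close and $1\le l\le L$. Write $\xi=\xi(z)$ and $z_i=\xi_ie^{w_i}$, with $|w_i|\le2e^{-t}$. The entire function
$$f(s)=\sum_ua_uz^{lu}e^{-sl\,u\cdot w}=\sum_ua_u\xi^{lu}e^{(1-s)l\,u\cdot w}$$
vanishes to order at least $T$ at $0$, by \eqref{van}. The second expression and \eqref{tlarge} show that $|f(s)|\le2\|Q\|$ for $|s|\le e^{t/2}$. By the Schwarz lemma,
$$|Q(\xi^l)|=|f(1)|\le2\|Q\|e^{-Tt/2}.$$

Now let $\Omega$ be as in the statement. We have $|Q|\le\|Q\|$ on the whole of $\Omega$, so the geometric mean of $|Q|$ on $\Omega$ is at most $2\|Q\|e^{-T\sigma/2}\le2e^{-T\sigma/4}<1$. The product of the values of $Q$ on $\Omega$ is a rational integer, hence it is $0$. These values are conjugate to each other, so they all vanish.
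\end{proof}

We shall use this lemma twice, in the same way. Assume $q(Z)>0$. Let $Z_\theta$ be the set of close points $z\in Z$ such that the orbit of $\xi(z)$ has density in $[\theta,2\theta)$. Dyadic subdivision and Lemma \ref{cyclo} yield $\theta\in[1/n,1]$ with
\begin{equation}\label{theta}
|Z_\theta|\gtrsim q(Z)|Z|,\qquad\theta\lesssim Dh/t.
\end{equation}
Suppose that an integral polynomial $Q\ne0$ of degree $\Delta$ vanishes on $\xi(Z_\theta)$. By Theorem \ref{torsion}, the set $\xi(Z_\theta)$ is covered by cyclotomic varieties, those of dimension $j$ having total degree $\lesssim\Delta^{k-j}$. We say that such a variety $W$ \emph{accounts for} $z\in Z_\theta$ if $\xi(z)\in W$. Since $\xi$ is injective, the varieties of dimension $0$ together account for $\lesssim\theta\Delta^k$ points.

\begin{prop}\label{two}
If $Z\subset\Gamma^2$ is a free orbit, then
$$q(Z)\lesssim\frac{\Lambda^2|Z|nh^2}{t^2}+\frac{Dh}t.$$
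\end{prop}

\begin{proof}
Choose $\theta$ as in \eqref{theta}. We have $1+1/(\theta t)\le\Lambda$, so Lemma \ref{aux} with $L=1$ gives a polynomial vanishing on $\xi(Z_\theta)$, of degree
$$\Delta\lesssim\frac{\Lambda|Z|h}{\theta t}+|Z|^{1/2}.$$
The proportion of $Z$ accounted for by the varieties of dimension $0$ is
$$\lesssim\frac{\theta\Delta^2}{|Z|}\lesssim\frac{\Lambda^2|Z|h^2}{\theta t^2}+\theta.$$
This is within the required bound, because $1/n\le\theta\lesssim Dh/t$.

By Lemma \ref{cyclo}, the curves satisfy equations $x^u=1$ with $\sum|u|\lesssim\Delta$. The sum of $q_u$ over the non-exceptional $u$ is
$$\lesssim\frac{\Delta h}t\lesssim\frac{\Lambda|Z|nh^2}{t^2}+\frac{Dh}t.$$
By Lemma \ref{liou} there are $\lesssim d^2$ exceptional vectors, and they contribute $\lesssim d^2|Z|/t^2$. We conclude since $d^2\lesssim d^4h^2\le nh^2$.
\end{proof}

The factor $\Lambda^2$ is too costly when $t$ is small. In that range we use a third coordinate, and the powers $z^l$.

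\begin{prop}\label{three}
Suppose that $t\le n/\sqrt d$. Let $Z\subset\Gamma^3$ be a free orbit, and let $Z'\subset\Gamma^2$ be its projection to the first two coordinates. If
\begin{equation}\label{sizes}
|Z|\le d^4,\qquad|Z'|\le d^3,\qquad D|Z|\le d^3|Z'|,
\end{equation}
then $q(Z)\lesssim d^3\Lambda^2h^2/t$.
\end{prop}

\begin{proof}
The assumption on $t$ gives $\Lambda\ge\sqrt d$, $h\le4$, and $1\le\Lambda t/n\le2$. By \eqref{Zh} we have $|Z|^{1/3}\lesssim(|Z|h)^{1/2}$. Choose $\theta$ as in \eqref{theta}. We claim that there is a non-zero integral polynomial vanishing on $\xi(Z_\theta)$ whose degree $\Delta$ satisfies
\begin{equation}\label{deg}
\Delta^2\lesssim\Lambda^2|Z|h,\qquad
\theta\Delta^3\lesssim(|Z|h)^{3/2}\,\frac{\Lambda^{7/3}+Dh}t.
\end{equation}

First suppose $\theta\le\Lambda^{1/3}/n$. Let $L=\lceil\Lambda(\log n)^3\rceil$, so $L\le n$. By Chebyshev's estimate, at least $\Lambda$ primes $l\le L$ do not divide $n$. For $z$ close, the map $l\mapsto\xi(z)^l$ from $(\Z/n\Z)^*$ onto the orbit of $\xi(z)$ has fibres of equal size. The points $\xi(z)^l$ with $l\le L$ therefore make up a proportion at least $\Lambda/n$ of this orbit. Apply Lemma \ref{aux} with $\Lambda/n$ in place of $\theta$, so that $1\le\sigma\le2$. We get $\Delta\lesssim\Lambda(|Z|h)^{1/2}$, and \eqref{deg} holds because $\theta\Lambda^3\le2\Lambda^{7/3}/t$.

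Now suppose $\theta>\Lambda^{1/3}/n$, so that $\sigma=\theta t\ge\Lambda^{-2/3}$. Lemma \ref{aux} with $L=1$ gives $\Delta\lesssim(1+\sigma^{-3/2})(|Z|h)^{1/2}$. Here $\sigma^{-3/2}\le\Lambda$, and
$$\theta(1+\sigma^{-9/2})=\theta+\sigma^{-7/2}/t\lesssim(Dh+\Lambda^{7/3})/t.$$
The claim is proved.

We divide the cyclotomic varieties covering $\xi(Z_\theta)$ into four families, and check that each accounts for a proportion $\lesssim d^3\Lambda^2h^2/t$ of $Z$.

\smallskip
\emph{Points.} By \eqref{deg}, the proportion is $\lesssim d^2h^{3/2}(\Lambda^{7/3}+d^2h)/t$. Since $h^{-1/2}\lesssim d^{1/2}$ and $\Lambda^{1/3}\lesssim d^{1/3}$, the first term is $\lesssim d^{17/6}\Lambda^2h^2/t$. The second one is at most $2d^4h^2/t\le2d^3\Lambda^2h^2/t$.

\smallskip
\emph{Surfaces.} They satisfy equations $x^u=1$ with $\sum|u|\lesssim\Delta$, and $q_ut\le6|u|$ by the first assertion of Lemma \ref{liou}. The proportion is
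$$\lesssim\Delta/t\lesssim\Lambda d^2h^{1/2}/t\lesssim\Lambda d^{7/2}h^2/t\le d^3\Lambda^2h^2/t.$$

\smallskip
\emph{Curves whose projection to the first two coordinates is finite.} These projections form a Galois-invariant set $X$ of $\lesssim\Delta^2$ points. By the bound on densities in Lemma \ref{cyclo}, the number of close points $z'\in Z'$ with $\xi(z')\in X$ is $\lesssim\Delta^2Dh/t$. The fibres of $Z\to Z'$ have equal size, so the proportion is
$$\lesssim\frac{\Delta^2Dh}{|Z'|t}\lesssim\frac{D|Z|}{|Z'|}\,\frac{\Lambda^2h^2}t\le\frac{d^3\Lambda^2h^2}t.$$

\smallskip
\emph{Other curves.} Let $W$ be one of them. Its projection $W'$ is a cyclotomic curve in $(\C^*)^2$. The components of $W$ are disjoint cosets of a single subtorus, and the Galois group permutes them transitively. Hence all fibres of $W\to W'$ have the same cardinality $\kappa$. Intersecting $W$ with the preimage of a generic line, we see that $\kappa\deg W'\le\deg W$.

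The orbit $Z'$ is free and has no exceptional vector. By Lemma \ref{cyclo}, the number of close points $z'\in Z'$ with $\xi(z')\in W'$ is $\lesssim|Z'|(\deg W')h/t$. As $\xi$ is injective, $W$ accounts for at most $\kappa$ points above each of them, hence for $\lesssim|Z'|(\deg W)h/t$ points in all. Summing over $W$, we get a proportion
$$\lesssim\frac{|Z'|\Delta^2h}{|Z|t}\lesssim\frac{d^3\Lambda^2h^2}t.$$
This completes the proof.
\end{proof}

\section{Stars}\label{sstar}

We now assume $\delta_n\ne0$. For $t>0$, let $p(t)$ be the proportion of elements $x\in\Gamma$ with $\dist(x,\mu_n)\le e^{-t}$. The mean in Proposition \ref{key} is $\int_0^\infty p(t)\,dt$. We shall bound $p(t)$ for $t\ge nh/4$ by finding a small free orbit with many close points.

View $O$ as the set of edges of a directed graph on $\{1,\dots,r\}$. The same number $\nu$ of edges leave every vertex, and $D\le r\nu\le d\nu$. A \emph{$k$-star} is a tuple $(i;j_1,\dots,j_k)$ such that the $(i,j_m)$ are distinct edges. It defines a point
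$$z=(\alpha_{j_1}/\alpha_i,\dots,\alpha_{j_k}/\alpha_i)\in\Gamma^k.$$

\begin{lem}\label{star}
Let $t\ge nh/4$ and $p=p(t)$. Suppose that $p\nu\ge4$. For $k=2$ and for $k=3$, there is a free orbit $Z\subset\Gamma^k$ with $|Z|\le d^{k+1}$ and $q(Z)\ge(p/2)^k$. When $k=3$, it satisfies \eqref{sizes}.
\end{lem}

\begin{proof}
Let $a_i$ be the number of edges $(i,j)$ such that $\alpha_j/\alpha_i$ is close. The mean of the $a_i$ is $p\nu$. There are at most $r\nu^k$ stars. By convexity, at least
$$\sum_i\max(a_i-2,0)^k\ge r(p\nu/2)^k$$
of them define a close point. Thus, in some Galois orbit of stars, a proportion at least $(p/2)^k$ of the stars define a close point. Let $Z$ be the image of this orbit in $\Gamma^k$. Then $|Z|\le d^{k+1}$ and $q(Z)\ge(p/2)^k$.

The field $\Q(\alpha_i,\alpha_{j_1})$ has degree $|O|/D$ over $\Q(z_1)$. For $k=3$, it follows that
$$|Z|/|Z'|\le[\Q(z_1,z_2,\alpha_i,\alpha_{j_3}):\Q(z_1,z_2)]\le d|O|/D\le d^3/D,$$
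so \eqref{sizes} holds.

It remains to show that the coordinates of a close point defined by a star are multiplicatively independent. Let $\mathcal G$ be the Galois group of $\Q(\alpha_1,\dots,\alpha_r)$, and let $v_j=(\log|g\alpha_j|)_{g\in\mathcal G}$. The vectors $v_j$ all have the same Euclidean length. The vectors $w_m=v_{j_m}-v_i$ also have a common length $\ell$, because $O$ is a single orbit, and $\ell>0$ because $h>0$. So the $w_m$ lie on a sphere, and also on the affine hyperplane $2\langle w,v_i\rangle=-\ell^2$, which misses the origin. A line meets a sphere in at most two points. Hence the $w_m$ are linearly independent, provided that they are distinct.

Suppose that $w_m=w_{m'}$ with $m\ne m'$. By Kronecker's theorem, $\omega=\alpha_{j_m}/\alpha_{j_{m'}}\ne1$ is a root of unity. Its degree is at most $d^2$, so its order is at most $2d^4\le2n$. It is within $3e^{-t}<n^{-2}$ of $\mu_n$, so it belongs to $\mu_n$. But then $s_n(\alpha_{j_m},\alpha_{j_{m'}})=0$, contradicting $\delta_n\ne0$.
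\end{proof}

Multiplicative dependence of two elements is an equivalence relation on $\Gamma$. The Galois group permutes its classes transitively, so they have a common cardinality $b$. We set $\varepsilon=d^4/n$.

\begin{lem}\label{weak}
If $t\ge nh/4$ and $p(t)\ge2b/D$, then $t\,p(t)\lesssim\varepsilon^{1/4}nh$.
\end{lem}

\begin{proof}
Write $p=p(t)$ and $\eta=pt/(nh)$. We have to prove $\eta\lesssim\varepsilon^{1/4}$.

First suppose that $p\nu\ge4$ and $t\le n/\sqrt d$. Lemma \ref{star} and Proposition \ref{three} give $p^3\lesssim d^3n^2h^2/t^3$. Thus $\eta^3\lesssim d^3/(nh)\lesssim\varepsilon$, which is enough.

In the other cases, we claim that there is a free orbit $Z\subset\Gamma^2$ with
$$q(Z)\ge p^2/4,\qquad\Lambda^2|Z|\lesssim d^4(1+\eta^{-2}).$$
If $p\nu\ge4$ and $t>n/\sqrt d$, then $\Lambda\le2\sqrt d$ and Lemma \ref{star} provides $Z$. If $p\nu<4$, note that at least $pD(pD-b)\ge p^2D^2/2$ points of $\Gamma^2$ are close and have independent coordinates. So some free orbit $Z\subset\Gamma^2$ has $q(Z)\ge p^2/2$. Since $pD\le pd\nu<4d$, we have
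$$\Lambda|Z|^{1/2}\le\Lambda D=D+\frac{pD}{\eta h}\lesssim d^2(1+\eta^{-1}),$$
as claimed.

Apply Proposition \ref{two} to $Z$, and multiply by $t^2/(nh)^2$. Using $t=\eta nh/p\le\eta nhD$, we obtain
$$\eta^2\lesssim\frac{\Lambda^2|Z|}n+\frac{Dt}{n^2h}\lesssim\varepsilon(1+\eta^{-2}+\eta).$$
Hence $\eta^4\lesssim\varepsilon$ if $\eta\le1$, and $\eta\lesssim\varepsilon$ if $\eta\ge1$.
\end{proof}

Linear forms in logarithms take care of the last few conjugates.

\begin{lem}\label{top}
If $t\ge nh/4$ and $p(t)>0$, then $t\lesssim D^3h/b$.
\end{lem}

\begin{proof}
Let $x\in\Gamma$ be close. Partition $\Gamma$ into classes modulo roots of unity. These have a common cardinality $b_0$. If $x'\in\Gamma$ and $x$ are dependent, then $x'$ is $x^{\pm1}$ times a root of unity, because $h(x')=h(x)>0$. Thus $b\le2b_0$.

Let $y$ be the product of the $b_0$ elements in the class of $x$. It is fixed by the stabilizer of this class, so it belongs to $\Q(x)$ and has degree at most $D/b_0$. We have $y=\omega x^{b_0}$, where $\omega\in\Q(x)$ is a root of unity, of order at most $2D^2\le2n$. Therefore $h(y)=b_0h$, and $y$ is within $2b_0e^{-t}\le e^{-t/2}$ of a root of unity of order at most $2n^2$. Theorem \ref{baker} gives $t\lesssim(D/b_0)^2(Dh+1)$. We conclude since $Dh\gtrsim1$ by \eqref{Zh}.
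\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The integral of $p(t)$ over $(0,nh/4]$ is at most $nh/4$. By Lemma \ref{top}, what remains is the integral over a (possibly empty) interval $[nh/4,t_1]$, with $t_1\lesssim D^3h/b$. On this interval, Lemma \ref{weak} gives
$$p(t)\lesssim\frac bD+\frac{\varepsilon^{1/4}nh}t.$$
Since $\log^+(4t_1/(nh))\lesssim1$, we get
$$\int_{nh/4}^\infty p(t)\,dt\lesssim D^2h+\varepsilon^{1/4}nh\lesssim\varepsilon^{1/4}nh.$$
Now $\varepsilon\le(\log n)^{-c_0}$ by \eqref{large}, and the exponent implied by $\lesssim$ does not depend on $c_0$. For $c_0$ large enough, the last integral is at most $nh/12$.
\end{proof}

\section{Exceptions}\label{sexc}

Theorem \ref{most} relies on the following consequence of the subspace theorem, due to Ru and Wong \cite{RW}. Let $K$ be a number field, and consider $2m+1$ linear forms on $K^{m+1}$, any $m+1$ of which are independent. Up to proportionality, there are only finitely many vectors of $K^{m+1}$ at which all these forms take unit values.

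\begin{proof}[Proof of Theorem \ref{most}]
By Theorem \ref{main}, only finitely many values of $n$ have to be considered. So we fix $n\ge2d(d-1)$, and we show that the $\varphi$ for which $G_n$ has rank 2 fall into finitely many conjugacy classes.

For such a $\varphi$, the group $\Z^d$ is generated by one orbit of $\varphi^n$, hence by one orbit of $\varphi$. So $\varphi$ is conjugate to its companion matrix \cite{LM}, and it suffices to show that there are finitely many possibilities for the eigenvalues.

By Lemma \ref{index} we have $\delta_n=1$. Thus $\lambda_i-\zeta\lambda_j$ is a unit whenever $i\ne j$ and $\zeta\in\mu_n\setminus\{1\}$. Consider the monic integral polynomial
$$F(Y)=\prod_{i<j}\Bigl(Y-\frac{\lambda_i}{\lambda_j}-\frac{\lambda_j}{\lambda_i}\Bigr),$$
of degree $m=d(d-1)/2$. The numbers
$$F(\zeta+\zeta^{-1})=\pm\prod_{i<j}\frac{(\lambda_i-\zeta\lambda_j)(\lambda_i-\zeta^{-1}\lambda_j)}{\lambda_i\lambda_j}$$
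are units of $K=\Q(\mu_n)$, and $\zeta+\zeta^{-1}$ takes $\lfloor n/2\rfloor\ge2m$ distinct values. The evaluations at $2m$ of them, together with the coefficient of $Y^m$, are $2m+1$ linear forms on the space of polynomials of degree at most $m$, and any $m+1$ of these forms are independent.

There are therefore finitely many possibilities for $F$, hence for the ratios $\lambda_i/\lambda_j$. The same is true of the eigenvalues, since $\lambda_i^d=\pm\prod_j\lambda_i/\lambda_j$.
\end{proof}

\begin{example*}
Let $\varphi$ be multiplication by $X$ on $\Z[X]/(f)\simeq\Z^d$, with $f$ monic of degree $d$ and $f(0)=\pm1$. The $\varphi^n$-orbit of $1$ spans the subring generated by $X^n$ and $X^{-n}$. So $G_n$ has rank 2 whenever this subring contains $X$.

For $f=X^d-X-1$ we have $X=X^d-1$, and $G_d$ has rank 2. The order of $\varphi$ is infinite, because $f$ has a real root larger than 1.

For $f=X^d+aX^{d-1}-1$ we have $X=X^{-(d-1)}-a$, and $G_{d-1}$ has rank 2. The trace of $\varphi$ is $-a$, so the integers $a>d$ give infinitely many conjugacy classes of elements of infinite order.
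\end{example*}

\end{document}
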